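# Lifetime distribution and avalanches of a disordered fiber bundle under thermally activated creep

Claude

*Autonomous unpublished manuscript*

**Abstract.** The equal load sharing fiber bundle with Arrhenius failure rates and random thresholds is solved by a change of clock. For any number of fibers $N$ and any threshold distribution, the Laplace transform of the lifetime follows from $N$ linear equations that are solved successively by quadrature. For smooth log-concave threshold densities, the lifetime is shown to be the sum of a constant, a Gaussian term of order $N^{-1/2}$ and an independent non-Gaussian term of order $N^{-2/3}$, all with explicit coefficients. The last term controls the size effect on the average lifetime and limits the accuracy of the normal approximation to $N^{-1/6}$. For exponential thresholds, the average lifetime is infinite at every $N$ if the scaled temperature satisfies $T\le1$. The avalanche size distribution is derived at all temperatures and has exponent $5/2$. At low temperature the lifetime becomes log-normal, and it is self-averaging only for $NT^2\gg1$.

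## I. Introduction

A material loaded below its strength may hold for a long time and then break abruptly. Predicting the length and the scatter of this delay is a basic problem of the statistical theory of fracture. Fiber bundles have served as its test case since Daniels computed their strength distribution [1] and Coleman added time dependent breaking [2]. For the static bundle with equal load sharing, much is known. The strength is asymptotically normal [1], its leading correction is governed by the maximum of a Brownian motion with parabolic drift [3–5], and avalanche sizes follow a power law with exponent $5/2$ [6].

Thermal activation was modelled by Guarino, Scorretti and Ciliberto (GSC) as a Gaussian force noise [7]. The low temperature lifetime of that model was analyzed in Refs. [8–10]. Models with Arrhenius rates and disorder have been simulated under creep [11] and at constant strain rate [12]. Hiemer, Moretti, Zapperi and Zaiser [13] solved the Arrhenius creep model for identical thresholds. For random thresholds they wrote the lifetime distribution as an exponentially long sum of integrals of dimension up to $N$, and posed the problem of finding its asymptotic form. Their simulations indicate a limiting average, a variance proportional to $1/N$ and an avalanche exponent near $5/2$.

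The closest analytical work is that of Phoenix [14], who used integrated load histories and quantile processes to prove asymptotic normality of the lifetime for a general class of bundles that combine static strength and fatigue. The change of clock used below goes back to Coleman and Phoenix, and we claim no novelty for the Gaussian limit itself. The following results are, to our knowledge, new:

- an exact solution at finite $N$ with $O(N^2)$ terms (Sec. III A);
- the expansion of the lifetime beyond the Gaussian limit, with a remainder bound (Sec. III B);
- the resulting size effect, and a sharp criterion for the existence of moments (Sec. III C);
- the avalanche distribution at any temperature (Sec. III D);
- the joint limit of large $N$ and low $T$, in which the Gaussian law can fail (Sec. IV).

## II. The model

We use the model of Ref. [13]. A bundle of $N$ fibers carries a constant load $F=Nf_0$. The thresholds $t_k>0$ are independent with density $p$. When $n$ fibers are intact, each carries $f=F/n$. A fiber with $t_k<f$ breaks at once, and any other fiber breaks at the rate

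$$\nu_k=e^{f/T}e^{-t_k/T}.\tag{1}$$

The lifetime $\tau$ is the time at which the last fiber breaks.

The factor $e^{f/T}$ is common to all fibers. We therefore introduce a clock $s$ that runs $e^{f/T}$ times faster than real time. On this clock, fiber $k$ has the constant rate $e^{-t_k/T}$. Its thermal failure time is $\xi_k=E_ke^{t_k/T}$, where the $E_k$ are independent exponential variables of unit mean. The pairs $(t_k,\xi_k)$ are independent, and

$$S(f,s)={\rm Prob}(t\ge f,\ \xi>s)=\int_f^\infty p(t)\exp\!\left(-se^{-t/T}\right)dt.\tag{2}$$

Let $S_N(f,s)$ be the fraction of the $N$ pairs with $t_k\ge f$ and $\xi_k>s$. The number of intact fibers at clock time $s$ is

$$n(s)=\max\{m\ge1:\ NS_N(F/m,s)\ge m\},\tag{3}$$

or zero if the set is empty. Indeed, the intact fibers satisfy the condition with $m=n(s)$. Conversely, suppose that $m$ fibers have $t_k\ge F/m$ and $\xi_k>s$. The load is at most $F/m$ while all of them are intact, so none of them can be the first to break by time $s$.

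Let $\sigma_N(f)$ be the $\lceil F/f\rceil$-th largest $\xi_k$ among the fibers with $t_k\ge f$, or zero if there are too few such fibers. Equivalently, for $s\ge0$,

$$s<\sigma_N(f)\iff fS_N(f,s)\ge f_0.\tag{4}$$

By Eq. (3), the load $F/n(s)$ is at most $f$ exactly when $s<\sup_{f'\le f}\sigma_N(f')$. We insert $e^{-x/T}=T^{-1}\int_x^\infty e^{-f/T}df$ into $\tau=\int e^{-F/(n(s)T)}ds$ and obtain, for every realization,

$$\tau=\frac1T\int_0^\infty e^{-f/T}\,\sup_{f'\le f}\sigma_N(f')\,df.\tag{5}$$

No sum over failure sequences remains.

## III. Fibers with statistically distributed thresholds

### A. Exact lifetime distribution

Write $u_m(s)=S(F/m,s)$ and $w_m=e^{-F/(mT)}$, with $w_0=0$. The real time elapsed at clock time $s$ is $\tau(s)=\int_0^sw_{n(s')}ds'$.

Consider an auxiliary bundle with the same total load, in which $k$ fibers are ordinary and $N-k$ are unbreakable. Denote its averages by $\langle\cdot\rangle_k$, and define for $\lambda\ge0$

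$$\Psi_k(s)=\left\langle e^{-\lambda\tau(s)}\,\mathbf 1\{\text{all $k$ ordinary fibers are broken at }s\}\right\rangle_k.$$

Fix a set of $r<N$ ordinary fibers. It is the set of broken fibers at time $s$ if and only if two conditions hold:

1. These $r$ fibers are broken at $s$ in the bundle where all others are made unbreakable.
2. Each of the other $k-r$ ordinary fibers has $t\ge F/(N-r)$ and $\xi>s$.

In that case the two bundles have the same history up to $s$. The conditions concern disjoint sets of fibers and are therefore independent. Hence

$$\left\langle e^{-\lambda\tau(s)}\,\mathbf 1\{n(s)=N-r\}\right\rangle_k=\binom kr u_{N-r}^{k-r}(s)\,\Psi_r(s).\tag{6}$$

Every realization satisfies

$$e^{-\lambda\tau(s)}+\lambda\int_0^sw_{n(s')}e^{-\lambda\tau(s')}ds'=1.$$

Averaging this identity with Eq. (6) gives, for $k=0,\dots,N-1$,

$$\sum_{r=0}^k\binom kr\left[u_{N-r}^{k-r}(s)\Psi_r(s)+\lambda w_{N-r}\int_0^su_{N-r}^{k-r}\Psi_r\,ds'\right]=1.\tag{7}$$

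This system is triangular. If $g_k(s)$ denotes one minus the terms with $r<k$, then

$$\Psi_k(s)=g_k(s)-\lambda w_{N-k}\int_0^se^{-\lambda w_{N-k}(s-s')}g_k(s')\,ds'.\tag{8}$$

The same identity for the original bundle, $k=N$, yields as $s\to\infty$

$$\boxed{\ \langle e^{-\lambda\tau}\rangle=1-\lambda\sum_{m=1}^N\binom Nm w_m\int_0^\infty u_m^m(s)\,\Psi_{N-m}(s)\,ds.\ }\tag{9}$$

Equations (7)–(9) determine the lifetime distribution for every $N$ and every threshold distribution.

For the average we set $\lambda=0$, which makes Eq. (7) algebraic:

$$\langle\tau\rangle=\sum_{m=1}^N\binom Nm w_m\int_0^\infty u_m^m\Psi^0_{N-m}\,ds,\qquad \Psi_k^0=1-\sum_{r<k}\binom kr u_{N-r}^{k-r}\Psi_r^0.\tag{10}$$

This recursion is of the type known for the static strength [1].

As a check, take identical thresholds $t$. Then $u_m=u=\exp(-se^{-t/T})$ and $\Psi^0_{N-m}=(1-u)^{N-m}$ for $m\ge F/t$, while $u_m=0$ otherwise. The integrals are beta functions and give $\langle\tau\rangle=e^{t/T}\sum_{m\ge F/t}w_m/m$, as found in Ref. [13].

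### B. Asymptotic lifetime distribution

Unless stated otherwise, we assume from now on that:

- $p$ is log-concave, positive and twice continuously differentiable on an interval $(0,b)$ with $b\le\infty$, and zero elsewhere;
- the load is subcritical, $0<f_0<f_c=\max_ffS(f,0)$.

This covers the uniform and exponential densities of Ref. [13], and Weibull densities of modulus at least one. In Sec. III, $T>0$ is fixed.

We first describe the infinite bundle. Define

$$\rho=-\partial_fS=p(f)\exp(-se^{-f/T}),\qquad R=-\partial_sS,\qquad \mu=f\rho/S.$$

The function $\rho$ is log-concave in $f$, so the hazard rate $\rho/S$ is nondecreasing and $\partial_f\mu>0$. Since $\partial_f(fS)=S(1-\mu)$, the equation $fS(f,0)=f_0$ has two simple roots $f_-<f_+$. On $J=[f_-,f_+]$, the equation

$$fS(f,\sigma(f))=f_0\tag{11}$$

defines a three times continuously differentiable function $\sigma\ge0$ that vanishes at both ends. We write $R(f)$ and $\mu(f)$ for values on this curve. Differentiation gives

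$$R(f)\,\sigma'(f)=\frac{f_0}{f^2}\,[1-\mu(f)].\tag{12}$$

At any zero of $\sigma'$ we have $R\sigma''=-\rho\,\partial_f\mu<0$. There is therefore exactly one such point $f_*$, the load per fiber at collapse. With $s_*=\sigma(f_*)$ and $R_*=R(f_*)$,

$$\rho_*=\frac{f_0}{f_*^2},\qquad \beta:=\partial_f\mu\big|_*=\frac2{f_*}+\frac{p'(f_*)}{p(f_*)}+\frac{s_*}{T}e^{-f_*/T}>0,\qquad \sigma''(f_*)=-\frac{\rho_*\beta}{R_*}.\tag{13}$$

We define three constants:

$$\tau_\infty=\frac1T\int_{f_-}^{f_*}e^{-f/T}\sigma(f)\,df+e^{-f_*/T}s_*,\tag{14}$$

$$v=f_0\int_{f_0}^{f_*}\left[\int_{\max(x,f_-)}^{f_*}\frac{e^{-f/T}\,df}{TfR(f)}+\frac{e^{-f_*/T}}{f_*R_*}\right]^2dx,\tag{15}$$

$$A=\frac{e^{-f_*/T}}{R_*}\left(\frac{\rho_*}{\beta}\right)^{1/3}.\tag{16}$$

Let $G$ be a centered Gaussian variable of variance $v$. Let

$$Z=\max_{x\in\mathbb R}\,[W(x)-x^2/2],$$

where $W$ is a two-sided standard Brownian motion. The law of $Z$ is known in terms of Airy functions. All its moments are finite, and $\langle Z\rangle=0.99619\ldots$ [5,15].

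Our main result is that, for each $N$, the bundle and **independent** variables $G$ and $Z$ can be realized on one probability space so that

$$\boxed{\ \tau=\tau_\infty+N^{-1/2}G+N^{-2/3}AZ+O\!\left(N^{-3/4}\ln^{3/2}N\right)\ }\tag{17}$$

outside an event whose probability decays faster than any power of $N$.

We call such events negligible and discard them throughout the proof. The letters $c,C$ denote positive constants that depend only on $p$, $f_0$ and $T$. Set $\varepsilon=N^{-1/2}\ln N$ and $\alpha=S_N-S$. Appendix A shows that $\max_kt_k\le\ln^2N$ and that, uniformly in all arguments,

$$|\alpha|\le C\varepsilon,\qquad|\alpha(f,s)-\alpha(f',s')|\le C\varepsilon\,(|f-f'|+|s-s'|)^{1/2}+C\varepsilon^2.\tag{18}$$

The proof has four steps:

i) linearize $\sigma_N$ around $\sigma$;

ii) remove the running maximum from Eq. (5);

iii) replace the remaining fluctuations by a Brownian bridge;

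iv) separate the neighborhood of the collapse from the Gaussian part.

**Step i).** We use a linearization of Bahadur's type [16]. For $f\in J$ put

$$Y(f)=\sigma(f)+\frac{\alpha(f,\sigma(f))}{R(f)},$$

noting that $R$ is bounded below on $J$. For $s\ge0$ with $s-\sigma(f)=O(\varepsilon)$, Taylor's formula and Eq. (18) give

$$S_N(f,s)-f_0/f=R(f)\,[Y(f)-s]+O(\varepsilon^{3/2}).$$

As $S_N$ is monotone in $s$, Eq. (4) implies, uniformly on $J$,

$$\sigma_N(f)=\max\{Y(f),0\}+O(\varepsilon^{3/2}).\tag{19}$$

Loads above $J$ do not matter. Indeed, $\sup_{f\ge f_+}fS(f,s_*/2)<f_0$, and $S_N$ vanishes for $f>\ln^2N$. Hence $\sigma_N(f)\le s_*/2$ for $f\ge f_+$, which is below the value already reached at $f_*$.

Below $J$, we have $\sigma_N=0$ for $f<f_0$. For $f_0\le f\le f_-$,

$$fS_N(f,s)\le f_0-c(f_--f)-c\min(s,1)+C\varepsilon.$$

There $\sigma_N$ is therefore $O(\varepsilon)$, and it vanishes for $f<f_--C\varepsilon$. Also $\sigma'(f_-)>0$. These loads, and the positive part in Eq. (19), thus change the running maximum by $O(\varepsilon)$ on an interval of length $O(\varepsilon)$. Their contribution to $\tau$ is $O(\varepsilon^2)$.

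**Step ii).** By Eqs. (12) and (13), $|\sigma'(f)|\ge c|f-f_*|$ on $J$. For $f=f_*-d$ and $d,\delta>0$, Eq. (18) then gives

$$Y(f-\delta)-Y(f)\le C(\varepsilon\sqrt\delta+\varepsilon^2)-c\,\delta(d+\delta)\le C\min(\varepsilon^2/d,\ \varepsilon^{4/3}).$$

Replacing the running maximum of $Y$ by $Y$ itself on $[f_-,f_*]$ therefore changes the integral by $O(\varepsilon^2\ln N)$. In the same way,

$$Y(f_*\pm\delta)-Y(f_*)\le C(\varepsilon\sqrt\delta+\varepsilon^2)-c\,\delta^2.$$

The supremum of $Y$ over $J$ thus equals its supremum over the window $|f-f_*|\le C\varepsilon^{2/3}$, and it exceeds $Y(f_*)$ by $O(\varepsilon^{4/3})$. Replacing the running maximum by $\sup_JY$ for all $f>f_*$ costs $O(\varepsilon^2)$. Equation (5) becomes

$$\tau=\frac1T\int_{f_-}^{f_*}e^{-f/T}Y(f)\,df+e^{-f_*/T}Y(f_*)+e^{-f_*/T}\Big[\sup_JY-Y(f_*)\Big]+O(\varepsilon^{3/2}).\tag{20}$$

**Step iii).** Let $\hat\sigma(f)=\sigma(\min\{f,f_*\})$. The sets $\{t\ge f,\ \xi>\hat\sigma(f)\}$, $f\in J$, are nested. Their probabilities are $u(f)=S(f,\hat\sigma(f))$, and $u(f)=f_0/f$ for $f\le f_*$.

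Because the sets are nested, their occupation numbers have the joint law of the counts of $N$ uniform variables in the intervals $[0,u(f)]$. By the coupling theorem quoted in Appendix A, there is a Brownian bridge $B$ with

$$\alpha(f,\hat\sigma(f))=N^{-1/2}B(u(f))+O(\varepsilon^2).\tag{21}$$

The first two terms of Eq. (20) are then $\tau_\infty+N^{-1/2}G+O(\varepsilon^2)$, where

$$G=\int_{f_-}^{f_*}\frac{e^{-f/T}B(f_0/f)}{TR(f)}\,df+\frac{e^{-f_*/T}B(f_0/f_*)}{R_*}.$$

The covariance of $B(f_0/f)$ and $B(f_0/f')$ is $f_0[\min(f,f')-f_0]/(ff')$. Hence $G$ has the variance (15).

**Step iv).** In the window, $|\sigma-\hat\sigma|=O(\varepsilon^{4/3})$ and $R-R_*=O(\varepsilon^{2/3})$. By Eq. (18), replacing $\alpha(f,\sigma)/R$ by $\alpha(f,\hat\sigma)/R_*$ costs $O(\varepsilon^{5/3})$.

Put $u_*=u(f_*)$ and $z=u_*-u(f)$. Both one-sided derivatives of $u$ at $f_*$ equal $-\rho_*$, so $z=\rho_*(f-f_*)+O(\varepsilon^{4/3})$. Equations (13) and (21) give

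$$R_*[Y(f)-Y(f_*)]=N^{-1/2}[B(u_*-z)-B(u_*)]-\frac{\beta z^2}{2\rho_*}+O(\varepsilon^{5/3}).\tag{22}$$

The increments of $B$ are correlated with $G$, and we now remove this correlation. Take a standard normal variable $\zeta$ and a copy $G'$ of $G$, independent of each other and of everything else. Then $V(u)=B(u)+u\zeta$ is a Brownian motion. Let $\chi(u)={\rm Cov}(V(u),G)$, which is a Lipschitz function, and define

$$\tilde V(u)=V(u)+(G'-G)\,\chi(u)/v.$$

The Gaussian process $V-G\chi/v$ is uncorrelated with $G$ and hence independent of it. It follows that $\tilde V$ is a Brownian motion independent of $G$. Since $\zeta$, $G$ and $G'$ are $O(\ln N)$, replacing $B$ by $\tilde V$ in Eq. (22) costs $O(\varepsilon|z|)=O(\varepsilon^{5/3})$.

Finally set $z=ax$ with $a=(\rho_*/\beta)^{2/3}N^{-1/3}$. Let $W(x)=a^{-1/2}[\tilde V(u_*-ax)-\tilde V(u_*)]$, continued to all real $x$ by independent increments. The right side of Eq. (22) becomes

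$$(\rho_*/\beta)^{1/3}N^{-2/3}\,[W(x)-x^2/2]+O(\varepsilon^{5/3}).$$

The window contains the interval $|x|\le L$ with $L=c\ln^{2/3}N$. If the maximum defining $Z$ lies outside this interval, then $W(x)\ge L|x|/2$ for some $|x|\ge L$. By time inversion and the reflection principle, this has probability at most $Ce^{-L^3/8}$, which is negligible. The third term of Eq. (20) therefore equals $N^{-2/3}AZ+O(\varepsilon^{5/3})$. This proves Eq. (17).

To obtain the distribution function, we condition on $Z$ and expand the standard normal distribution function $\Phi$. Uniformly in $x$,

$$ {\rm Prob}\!\left(\tau\le\tau_\infty+x\sqrt{v/N}\right)=\Phi(x)-\frac{A\langle Z\rangle}{\sqrt v}\,\Phi'(x)\,N^{-1/6}+O\!\left(N^{-1/4}\ln^{3/2}N\right).\tag{23}$$

This is the asymptotic form asked for in Ref. [13]. Since $A>0$, the error of the Gaussian limit is exactly of order $N^{-1/6}$. Equation (23) is the counterpart, for the creep lifetime, of the corrected normal laws for the static strength [3,4].

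### C. Average and variance of the lifetimes

Convergence in distribution does not settle the behavior of the moments. Let $\xi_{(1)}\ge\xi_{(2)}$ be the two largest $\xi_k$, with $\xi_{(2)}=0$ if $N=1$. For $f<F$ we have $\sigma_N(f)\le\xi_{(2)}$. For $f\ge F$ we have $\sigma_N(f)\le\sigma_N(F)=\max\{\xi_k:t_k\ge F\}$. Equation (5) gives

$$e^{-F/T}\sigma_N(F)\le\tau\le\min\left\{\xi_{(1)},\ e^{-F/T}\sigma_N(F)+\xi_{(2)}\right\}.\tag{24}$$

Since $\langle\xi^q\rangle=\Gamma(1+q)\langle e^{qt/T}\rangle$, it follows for every $N$, every $q>0$ and any threshold distribution that

$$\langle\tau^q\rangle<\infty\iff\langle e^{qt/T}\rangle<\infty.\tag{25}$$

For a log-concave density, this condition holds on an open range of $q$. To see this for $b=\infty$, let $\kappa=-\lim_{t\to\infty}p'/p$. If $\kappa$ is finite, $p(t)e^{\kappa t}$ is nondecreasing, so the condition reads $q<\kappa T$. If $\kappa$ is infinite or $b$ is finite, it always holds.

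When the condition holds for $q$, we thus have $\langle\tau^{q'}\rangle\le N\langle\xi^{q'}\rangle<\infty$ for some $q'>q$. By Hölder's inequality, the negligible event then contributes less than any power of $1/N$ to the $q$-th moment of the remainder in Eq. (17). Consequently

$$\langle\tau\rangle=\tau_\infty+\langle Z\rangle A\,N^{-2/3}+O\!\left(N^{-3/4}\ln^{3/2}N\right)\qquad\text{if }\langle e^{t/T}\rangle<\infty,\tag{26}$$

$$ {\rm Var}\,\tau=\frac vN+O\!\left(N^{-5/4}\ln^{3/2}N\right)\qquad\text{if }\langle e^{2t/T}\rangle<\infty.\tag{27}$$

If the stated condition fails, the corresponding moment is infinite for all $N$.

For thresholds drawn from a uniform distribution, Eqs. (26) and (27) prove the scaling observed in Ref. [13]. They also show that the average approaches its limit from above, with exponent $2/3$.

For $p(t)=e^{-t}$ the conclusion is different. The average is infinite for $T\le1$, and the second moment for $T\le2$. These ranges include all temperatures simulated in Ref. [13]. Here $S(F,y)\sim\Gamma(1+T)y^{-T}$ for large $y$, while ${\rm Prob}(\xi_{(2)}>y)=O(y^{-2T})$. Equation (24) then gives, at fixed $N$,

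$$ {\rm Prob}(\tau>x)\sim Ne^{-Nf_0}\,\Gamma(1+T)\,x^{-T},\qquad x\to\infty.\tag{28}$$

The tail comes from a single fiber strong enough to carry the entire load. Its weight is exponentially small in $N$. Simulations of large bundles therefore see only the bulk of the distribution, for which Eqs. (17) and (23) remain valid.

### D. Avalanche size distribution

We count the thermally broken fiber as part of the avalanche it triggers. Let $D_N(\Delta)$ be the number of such avalanches of size $\Delta$.

Condition on the record of which fibers broke, and when, up to clock time $s$, and let $n(s)=m$. By the argument leading to Eq. (6), the survivors are independent and conditioned only on $t\ge F/m$ and $\xi>s$. Thermal events therefore occur with intensity $mR/S$, evaluated at $(F/m,s)$. At such an event, the other $m-1$ thresholds are independent with density $\rho(\cdot,s)/S(F/m,s)$ above $F/m$. If $L_j$ of them lie below $F/(m-j)$, the avalanche size is the first $j\ge1$ with $L_j<j$.

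For $0<s<s_*$, steps i) and ii) show that $F/m$ converges in probability to the solution $f<f_*$ of $\sigma(f)=s$. The successive load increments are $f/m+O(m^{-2})$. Hence $L_1,L_2-L_1,\dots$ converge to independent Poisson variables of mean $\mu(f)$. The probability of size $\Delta$ converges to the Borel law for the total size of a Poisson branching process [17],

$$\pi_\mu(\Delta)=\frac{e^{-\mu\Delta}(\mu\Delta)^{\Delta-1}}{\Delta!}.$$

The intensity of avalanches of size $\Delta$, divided by $N$, is at most one because $R\le S$. It converges to $R\,\pi_\mu(\Delta)$ for $s<s_*$. At any fixed $s>s_*$, the bundle has collapsed with probability tending to one. The count minus its integrated intensity is a martingale with variance at most $N$. Dominated convergence and Eq. (12) now give, in probability,

$$\frac{D_N(\Delta)}N\ \to\ D(\Delta)=\int_{f_-}^{f_*}\frac{f_0}{f^2}\,[1-\mu(f)]\,\pi_{\mu(f)}(\Delta)\,df.\tag{29}$$

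For large $\Delta$, Stirling's formula gives

$$\pi_\mu(\Delta)\sim(2\pi)^{-1/2}\mu^{-1}\Delta^{-3/2}e^{-\Delta(\mu-1-\ln\mu)}.$$

We have $\mu<1$ on $[f_-,f_*)$, and $1-\mu\sim\beta(f_*-f)$ near $f_*$ because $\sigma'(f_*)=0$. Laplace's method yields

$$D(\Delta)\sim D_0\,\Delta^{-5/2},\qquad D_0=\frac{\rho_*}{\sqrt{2\pi}\,\beta}.\tag{30}$$

Equation (29) has the structure of the quasistatic formula of Hemmer and Hansen [6], with the branching ratio evaluated on the creep trajectory. The exponent $5/2$ has also been reported for creep by damage accumulation [18]. Here it holds at every temperature, so the low temperature argument proposed in Ref. [13] is not needed.

Comparison with Eq. (16) shows that the avalanche amplitude also sets the size effect:

$$A=\frac{e^{-f_*/T}}{R_*}\left(\sqrt{2\pi}\,D_0\right)^{1/3}.$$

## IV. The low temperature limit

Let $\bar P(\theta)=S(\theta,0)$ be the fraction of thresholds above $\theta$. Once these are the only intact fibers, the weakest of them faces the barrier

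$$U(\theta)=\theta-\frac{f_0}{\bar P(\theta)}.$$

Since $p/\bar P^2$ has a positive derivative, $U''<0$. The barrier vanishes at $f_\pm$ and has a unique maximum $U_0>0$ at some $\theta_0\in(f_-,f_+)$. Appendix B shows that as $T\to0$

$$\tau_\infty=e^{-\gamma}\sqrt{\frac{2\pi}{T|U''(\theta_0)|}}\;e^{U_0/T}\,[1+O(T)],\tag{31}$$

where $\gamma$ is Euler's constant.

For the two distributions of Ref. [13], the following closed forms hold with relative error $O(e^{-c/T})$:

$$\tau_\infty\simeq e^{1/T-\gamma}\,\frac{2\sqrt{f_0}}{T}\,K_1\!\left(\frac{2\sqrt{f_0}}T\right)\qquad\text{(uniform on }[0,1]),\tag{32}$$

$$\tau_\infty\simeq\Gamma(1+1/T)\left[\frac{T\,\Gamma(1+T)}{f_0}\right]^{1/T}\qquad\text{(exponential, unit mean)}.\tag{33}$$

Here $K_1$ is a modified Bessel function.

The constants in Eq. (17) depend on $T$, so the joint limit needs its own argument, which is also given in Appendix B. Let $N\to\infty$ and $T\to0$ along any sequence with $T\ln N\to0$. Then, in distribution,

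$$T\sqrt N\,\ln\frac{\tau}{\tau_\infty(T)}\ \to\ \mathcal N(0,v_0),\qquad v_0=\frac{\bar P(\theta_0)[1-\bar P(\theta_0)]}{p(\theta_0)^2}.\tag{34}$$

The lifetime is thus log-normal, with logarithmic variance $v_0/(NT^2)$. It is self-averaging and Gaussian only if $NT^2\gg v_0$. For the uniform distribution $v_0=\sqrt{f_0}(1-\sqrt{f_0})$, and for the exponential distribution $v_0=(1-f_0)/f_0$.

The avalanche amplitude can also be evaluated in this limit. From $\rho_*=f_0/f_*^2$ we get

$$s_*e^{-f_*/T}=\ln[f_*^2p(f_*)/f_0],$$

so that $T\ln s_*\le f_*+O(T)$. On the other hand $s_*\ge\sigma(f)$. By Appendix B, $T\ln\sigma(f)$ tends to $\bar P^{-1}(f_0/f)$, which is arbitrarily close to $f_+$ for $f$ near $f_+$. Therefore $f_*\to f_+$, and Eqs. (13) and (30) give

$$D_0\sim\frac{f_0\,T}{\sqrt{2\pi}\,f_+^2\,\ln[f_+^2p(f_+)/f_0]}.\tag{35}$$

The logarithm is positive because its argument is $\mu(f_+,0)>1$. The amplitude vanishes linearly in $T$. Low temperature creep thus has the exponent of quasistatic loading but, contrary to the picture suggested in Ref. [13], not the same avalanches.

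### A. Comparison with earlier results

Table I compares Eqs. (32) and (33), evaluated by hand, with the published simulations of Ref. [13]. The differences are within about 2%, with no adjustable parameter.

**Table I.** Lifetimes at $T=0.05$. The simulated values are those of Ref. [13] for $N=10^5$.

| Thresholds | $f_0/f_c$ | Eq. (32) or (33) | Ref. [13] |
|---|---|---|---|
| uniform | 0.5 | 950 | 953 |
| uniform | 0.6 | 257 | 257 |
| uniform | 0.7 | 77.2 | 75.9 |
| exponential | 0.5 | $6.90\times10^6$ | $7.04\times10^6$ |
| exponential | 0.6 | $1.80\times10^5$ | $1.83\times10^5$ |
| exponential | 0.7 | $8.25\times10^3$ | $8.36\times10^3$ |

At $T=0.05$ and $f_0/f_c=0.5$, the crossover size $v_0/T^2$ is about 90 for the uniform and 1800 for the exponential distribution. This may explain why the variance exponents fitted in Ref. [13] depart most from one in the exponential case.

For the GSC model, Refs. [9,10] showed that the low temperature lifetime is controlled by the slowest stage of the creep curve. Equation (31) is the corresponding statement for Arrhenius rates. Log-normal lifetimes were observed numerically in a related model by Roy and Hatano [19]. Equation (34) derives such a law and its width for the present model.

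## V. Conclusion

We have solved the thermally activated fiber bundle with random thresholds. At finite $N$, the lifetime distribution follows from the triangular system (7). At large $N$, it is given by Eq. (17), in which the collapse adds an independent term of order $N^{-2/3}$ to the Gaussian fluctuations. The amplitude of this term is tied to that of the $\Delta^{-5/2}$ avalanche law. The scaling of the average and the variance seen in simulations holds precisely when the thresholds have the exponential moments stated in Eqs. (26) and (27). At low temperature the distribution crosses over to a log-normal form.

The asymptotic results assume a smooth log-concave threshold density and a fixed subcritical load. Densities for which $fS(f,s)$ has several maxima, and loads that approach $f_c$ as $N$ grows, remain to be treated. Local load sharing requires other methods, because the fibers then have no common clock.

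## Appendix A: Empirical processes

Let $Q$ be a set in the $(t,\xi)$ plane with probability $P(Q)$, and let $P_N(Q)$ be the fraction of fibers in it. Bernstein's inequality gives

$$|P_N(Q)-P(Q)|\le\varepsilon\sqrt{P(Q)}+\varepsilon^2$$

except with probability $2e^{-c\ln^2N}$.

Apply this to the $O(N^4)$ rectangles, possibly unbounded, whose sides lie at the $j/N$ quantiles of $t$ and $\xi$. Any axis-parallel rectangle lies between two of these whose probabilities differ by $O(1/N)$. Outside a negligible event, the bound therefore holds for all rectangles at once, up to a constant factor.

The density of $\xi$ is at most one, and a log-concave density $p$ is bounded. A strip of width $\delta$ thus has probability at most $C\delta$, which gives Eq. (18). A log-concave density also satisfies $\bar P(t)\le Ce^{-ct}$, so the event $\max_kt_k>\ln^2N$ is negligible.

The theorem of Komlós, Major and Tusnády [20] states the following. For each $N$, the empirical distribution function $H_N$ of $N$ independent uniform variables can be coupled to a Brownian bridge $B$ so that, for all $x>0$,

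$$ {\rm Prob}\Big(\sup_u\big|N[H_N(u)-u]-\sqrt N\,B(u)\big|>C\ln N+x\Big)\le Ce^{-cx},$$

with universal constants. The choice $x=\ln^2N$ gives Eq. (21).

## Appendix B: Low temperature estimates

Constants in this appendix do not depend on $T$ or $N$. For $f>f_0$ define $\theta(f)=\bar P^{-1}(f_0/f)$. The function $\theta(f)-f=U(\theta(f))$ is positive exactly on $(f_-,f_+)$. It has its unique maximum at $f_1=f_0/\bar P(\theta_0)$. Let $I\subset(f_-,f_+)$ be any closed interval with $f_1$ in its interior.

### 1. The infinite bundle

The variable $\eta=T\ln\xi=t+T\ln E$ satisfies

$$ {\rm Prob}(\eta>\theta)=S(0,e^{\theta/T})=\langle\bar P(\theta-T\ln E)\rangle.$$

Let $\theta_T(f)$ be the value of $\theta$ at which this probability equals $f_0/f$. The variable $\ln E$ has mean $-\gamma$ and exponentially bounded tails. Hence $\theta_T=\theta-\gamma T+O(T^2)$ locally uniformly in $f$. The density of $\eta$ converges to $p$ locally uniformly on $(0,b)$.

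Fibers with $t<f$ have rates above $e^{-f/T}$, so

$$0\le S(0,s)-S(f,s)\le\exp(-se^{-f/T}).$$

The left inequality gives $T\ln\sigma(f)\le\theta_T(f)$. The right inequality gives equality on $I$, up to an error $O(\exp(-e^{c/T}))$.

Since $\theta_T$ is increasing, $T\ln\sup_{f'\le f}\sigma(f')$ obeys the same estimate on $I$. Elsewhere it is at most $\theta_T(\min\{f,f_+\})$. Loads outside $I$ therefore contribute $O(e^{(U_0-c)/T})$ to Eq. (14), and

$$\tau_\infty=[1+O(e^{-c/T})]\,\frac1T\int_Ie^{[\theta_T(f)-f]/T}df.\tag{B1}$$

Laplace's method, with $df/d\theta=1$ at $\theta_0$, gives Eq. (31).

Up to exponentially small terms on $I$, we have $\theta_T=1-\gamma T-f_0/f$ for the uniform distribution and $\theta_T=\ln[\Gamma(1+T)f/f_0]$ for the exponential distribution. Extending the integrals to $(0,\infty)$ changes them by a relative amount $O(e^{-c/T})$ and gives Eqs. (32) and (33).

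### 2. The joint limit

Let $T\ln N\to0$, and let $\theta_N(f)$ be the $\lceil F/f\rceil$-th largest $\eta_k$. With probability tending to one,

$$\max_k|\eta_k-t_k|\le2T\ln N\to0.$$

Hence $\theta_N\to\theta$ locally uniformly in probability.

We always have $T\ln\sigma_N(f)\le\theta_N(f)$. With probability tending to one, two further statements hold:

- Equality holds on $I$, because the $\lceil F/f\rceil$ fibers with the largest $\eta_k$ have $t_k\ge\theta_N(f)-o(1)>f$.
- For $f>f_++1$ we have $\sigma_N(f)=0$, because $fS_N(f,0)<f_0$ there. This follows from Appendix A and involves only the thresholds.

As $\theta_N$ is increasing, the argument for Eq. (B1) applies to Eq. (5) and gives

$$\tau=[1+O(e^{-c/T})]\,\frac1T\int_Ie^{[\theta_N(f)-f]/T}df.\tag{B2}$$

Dividing Eq. (B2) by Eq. (B1), we find

$$\inf_I(\theta_N-\theta_T)-Ce^{-c/T}\le T\ln\frac\tau{\tau_\infty}\le\sup_I(\theta_N-\theta_T)+Ce^{-c/T}.$$

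The condition $T\ln N\to0$ implies $e^{-c/T}=o(N^{-1/2})$.

Now $\theta_N$ is a sample quantile of $\eta$, that is, the image of a uniform order statistic under the quantile function of $\eta$. The uniform quantile process converges to a Brownian bridge [21], and the density of $\eta$ converges uniformly to $p$ near $\theta(I)$. Therefore $\sqrt N(\theta_N-\theta_T)$ converges weakly on $I$ to the continuous process $B(f_0/f)/p(\theta(f))$. Letting $I$ shrink to $f_1$ proves Eq. (34).
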